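\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[The Proportion of Generalized MSTD Sets]{The Proportion of Generalized More Sums Than Differences Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer, Lazarev, Miller and Zhang proved that, of two essentially different ways to add and subtract $k$ copies of $A\subseteq\{0,\dots,n-1\}$, each gives the larger set for a positive percentage of $A$. We estimate this percentage from above and below, uniformly in all parameters. Let $0\le a<b\le k/2$. The limiting proportion of sets with $|(k-a)A-aA|<|(k-b)A-bA|$ has order $4^{-a}$. For the reverse inequality it is $\exp(-\Theta(k\min\{a+1,\sqrt{b-a}\}))$. Once $a$ is at least an explicit threshold asymptotic to $\sqrt{b-a}$, we determine the second proportion up to an absolute constant factor. The rarest comparison with $k$ summands has proportion $2^{-(\sqrt2+o(1))k^{3/2}}$.
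\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite set $A\subset\Z$ has a sumset and a difference set,
\[
A+A=\{x+y:x,y\in A\},\qquad A-A=\{x-y:x,y\in A\},
\]
and is a More Sums Than Differences (MSTD) set if the first is the larger. Martin and O'Bryant \cite{MO} showed that MSTD sets make up a positive proportion of the subsets of a long interval, and Zhao \cite{Zh} showed that the proportion converges. Iyer, Lazarev, Miller and Zhang \cite[Theorem 1.1]{ILMZ} allowed more summands (see \cite{KM} for corrections). They proved that if $s_1+d_1=s_2+d_2=k$ and $\{s_1,d_1\}\ne\{s_2,d_2\}$, then some set satisfies $|s_1A-d_1A|>|s_2A-d_2A|$, and that a positive percentage do.

The existence statement has since been extended to arbitrary sums of dilates by Kravitz \cite{Kr} and Pebody \cite{Pe}. Much less is known about the percentage. The closest work is that of Asada, Manski, Miller and Suh \cite{AMMS}. Their fringes of length $k^2$ yield a lower bound $2^{-O(k^2)}$, and they found fringes of linear length for comparing $hA+hA$ with $hA-hA$. We know of no earlier upper bound that decays with $k$.

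\medskip
\emph{Our notation is as follows.}
\begin{itemize}
\item $\N=\{0,1,2,\dots\}$, intervals consist of integers, and $x_+=\max\{x,0\}$.
\item $jA$ is the $j$-fold sumset, with $0A=\{0\}$, and $q\cdot A=\{qx:x\in A\}$.
\item $\gen{V}$ is the set of finite sums of elements of $V$, including $0$.
\item Implied constants in $O$, $\ll$, $\asymp$ and $\Theta$ are absolute.
\end{itemize}
Since $|sA-dA|=|dA-sA|$, each of the comparisons above is between $(k-a)A-aA$ and $(k-b)A-bA$ for some $0\le a<b\le k/2$. For a uniformly random $A\subseteq[0,n-1]$ put
\begin{align*}
c_+&=\lim_{n\to\infty}\PP\big(|(k-a)A-aA|>|(k-b)A-bA|\big),\\
c_-&=\lim_{n\to\infty}\PP\big(|(k-a)A-aA|<|(k-b)A-bA|\big).
\end{align*}
We ask two questions.
\begin{enumerate}
\item How do $c_+$ and $c_-$ depend on $k$, $a$ and $b$?
\item For given $k$, how rare is the rarest comparison?
\end{enumerate}

The answers involve an arithmetic function. For $n\ge1$ let $\tau(n)$ be the least $m\ge1$ with $n\notin\gen{m,m+1}$. Its first values are $2,3,4,5,3,4$, and $\tau(n)=\sqrt n+O(n^{1/3})$ by Lemma \ref{lem:tau}. Set
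\[
\mu=\min\{\tau(b-a),\,\tau(k-a-b)\},\qquad
\beta=\begin{cases}b&\text{if }\tau(b-a)=\mu,\\ k-b&\text{otherwise.}\end{cases}
\]
As $k-a-b\ge b-a$, we have $\mu=\sqrt{b-a}+O((b-a)^{1/3})$.

\begin{thm}\label{thm:main}
For all integers $0\le a<b\le k/2$ the limits $c_\pm$ exist, and the following hold.
\begin{enumerate}
\item $c_-\asymp4^{-a}$.
\item $\log_4(1/c_+)=k\min\{a,\mu\}+O(k)$, and
\[
\log(1/c_+)\ \asymp\ k\min\{a+1,\sqrt{b-a}\}.
\]
\item If $a\ge\mu$, then
\[
c_+\ \asymp\ 4^{-E},\qquad\text{where}\quad E=k\mu+\beta-3\binom{\mu}{2}.
\]
\end{enumerate}
\end{thm}

Part (3) covers all but a fraction $O(k^{-1/2})$ of the pairs $(a,b)$. For the other pairs we determine the exponent only to within $O(k)$. In particular, when $a$ is bounded and $a<\mu$, we obtain the order of the exponent but not its leading constant.

\begin{rek}\emph{Outline of the proof.}
The comparison is decided by the two fringes $L,R$ of $A$. We give two ways for the set with fewer minus signs to win. In the first, $L$ begins with a long gap and the growth of $|jR|$ is still accelerating at $j=a+1$. In the second, $L$ and $R$ begin as $\{0,\mu\}$ and $\{0,\mu+1\}$, and we exploit a gap of $\gen{\mu,\mu+1}$. The main work is to show that nothing cheaper exists. A winning set must gain an element whose shortest representation consists almost entirely of copies of one small number. We exchange these copies between the fringes to match every gain with a loss. The matching can fail only if the fringes are about as sparse as in one of the two constructions.
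\end{rek}

Following \cite{ILMZ}, call $A$ \emph{$h$-generational} if $A,2A,\dots,hA$ are all MSTD.

\begin{cor}\label{cor:main}\
\begin{enumerate}
\item For given $k$, the least of the proportions $c_\pm$ is $2^{-\sqrt2\,k^{3/2}+O(k^{4/3})}$.
\item If $b=a+1$ and $a\ge2$, then $c_+\asymp4^{-2k-a}$.
\item The limiting proportion of $h$-generational sets is $2^{-\Theta(h)}$.
\end{enumerate}
\end{cor}

The lower bound in the last part comes from a fringe found in \cite{AMMS}.

Section \ref{sec:fringe} reduces the problem to fringes and collects facts about semigroups. The lower bounds are in \S\ref{sec:constr}. We bound $c_-$ from above in \S\ref{sec:diff} and $c_+$ in \S\ref{sec:sum}, where we also finish the proofs. Part (3) of the theorem needs a separate argument when $b$ is bounded, and this is given in Appendix \ref{sec:app}. From now on
\[
w=b-a,\qquad D=k-a-b,\qquad\text{so that }1\le w\le D.
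\]

\section{Fringes and Semigroups}\label{sec:fringe}

\subsection{Random fringes}

Let $L,R\subseteq\N$ contain $0$, and put each positive integer in each of them independently with probability $1/2$. Define
\[
X_j=(k-j)L+jR,\qquad g_j=|\N\setminus X_j|.
\]
Interchanging $L$ and $R$ interchanges $X_j$ and $X_{k-j}$. Since $\PP(z\notin L+R)\le(3/4)^z$ and $(3/4)^5<1/4$,
\begin{equation}\label{eq:tail}
\PP\big(L+R\not\supseteq(N,\infty)\big)\le4^{1-N/5}.
\end{equation}
The probabilities that $z\notin2L$ and $z\notin 2R$ also decay exponentially, so every $g_j$ is almost surely finite.

The next lemma is the fringe method of \cite{MO,Zh}. It was remarked in \cite{AMMS} that this method should give convergence for general $k$.

\begin{lem}\label{lem:limit}
Fix $k\ge2$. As $n\to\infty$, the numbers $k(\max A-\min A)+1-|(k-j)A-jA|$, for $0\le j\le k$, converge jointly in distribution to the numbers $g_j+g_{k-j}$. Hence
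\[
c_+=\PP(g_a+g_{k-a}<g_b+g_{k-b}),\qquad c_-=\PP(g_a+g_{k-a}>g_b+g_{k-b}).
\]
\end{lem}

\begin{proof}
The diameter of $A$ tends to infinity in probability. After conditioning on its endpoints, translating and renaming $n$, we may take $A$ uniform subject to $\{0,n\}\subseteq A\subseteq[0,n]$. Put $A'=n-A$ and $T=\lfloor n/3\rfloor$, and couple $A,A'$ with $L,R$ so that they agree on $[0,T]$.

Each of $A+A$, $A+A'$, $A'+A'$ contains $n$. In each of them, any other $z\in[T,2n-T]$ has $\gg n$ potential representations using disjoint pairs of elements. So with probability $1-o(1)$ all three contain $[T,2n-T]$. Adding copies of $\{0,n\}$ then gives $(k-j)A+jA'\supseteq[T,kn-T]$. On $[0,T]$ this translate of $(k-j)A-jA$ agrees with $X_j$, and its image under $z\mapsto kn-z$ agrees with $X_{k-j}$. Finally, every $X_j$ contains $[T,\infty)$ with probability $1-o(1)$.
\end{proof}

We call $(L,R)$ \emph{sum-dominant} if $g_a+g_{k-a}<g_b+g_{k-b}$, and \emph{difference-dominant} if the reverse strict inequality holds.

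Harris's inequality \cite{Ha} states that increasing events in a product space are positively correlated. For an integer $N\ge1$, put $L'=L\cap(N,\infty)$ and $R'=R\cap(N,\infty)$. Let $\mathcal T_N$ be the event that $2L'$, $2R'$ and $L'+R'$ all contain $(4N,\infty)$. Each of these sets omits a given $z>4N$ with probability at most $(3/4)^{(z-1)/4}$, and $\prod_{z\ge5}(1-(3/4)^{(z-1)/4})^3>0$. So if $\mathcal C$ is an event depending only on $L\cap[0,N]$ and $R\cap[0,N]$, and $\mathcal I$ is an increasing event depending only on $L',R'$, then
\begin{equation}\label{eq:harris}
\PP(\mathcal C\cap\mathcal I\cap\mathcal T_N)\gg\PP(\mathcal C)\,\PP(\mathcal I).
\end{equation}

\subsection{Semigroups with two generators}

Given positive integers $\ell,r$, we write $q=\gcd(\ell,r)$, $\ell'=\ell/q$ and $r'=r/q$. We use three classical facts.
\begin{itemize}
\item Among any $p$ integers, some non-empty subsum is divisible by $p$.
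\item Every multiple of $q$ that is at least $\ell r$ equals $i\ell+jr$ with $0\le i<r$ and $j\ge0$.
\item (Sylvester) Let $S=\gen{\ell',r'}$ and $F=\ell'r'-\ell'-r'$. For every $z\in\Z$, exactly one of $z$ and $F-z$ lies in $S$. In particular $|\N\setminus S|=(F+1)/2$.
\end{itemize}
The following is an explicit special case of the structure theorem of Han, Kirfel and Nathanson \cite{HKN}.

\begin{lem}\label{lem:box}
If $s\ge r'-1$ and $d\ge\ell'-1$, then
\[
s\{0,\ell\}+d\{0,r\}=\gen{\ell,r}\cap\big(s\ell+dr-\gen{\ell,r}\big).
\]
\end{lem}

\begin{proof}
The left side is clearly contained in the right. Let $z$ belong to the right side. The integer solutions of $i\ell+jr=z$ are $(i,j)=(i_0+tr',j_0-t\ell')$ with $t\in\Z$. The conditions $i\ge0$ and $j\le d$ bound $t$ from below, while $i\le s$ and $j\ge0$ bound it from above. The hypotheses on $s$, $d$ and $z$ say that each lower bound is compatible with each upper bound. So some $t$ satisfies all four.
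\end{proof}

\begin{lem}\label{lem:tau}
We have $2\le\tau(n)\le n+1$ and $\sqrt n<\tau(n)\le\sqrt n+O(n^{1/3})$. If $1\le p<\tau(n)$ and $j>p$, then $tp\le n\le tj$ for some integer $t$.
\end{lem}

\begin{proof}
We have $n\in\gen{m,m+1}$ if and only if $tm\le n\le t(m+1)$ for some integer $t$. Together with Sylvester's theorem, this gives everything except the bound $\sqrt n+O(n^{1/3})$.

Since $n$ has $O(n^{1/6})$ divisors, there is an integer $\sigma$ with $2\sqrt n+1<\sigma\le2\sqrt n+O(n^{1/6})$ that is not of the form $d+n/d$ with $d\mid n$. The roots of $x(\sigma-x)=n$ are then non-integers more than $1$ apart, and the larger is $\sqrt n+O(n^{1/3})$. Its integer part $m$ satisfies
\[
(\sigma-m-1)(m+1)<n<(\sigma-m)m,
\]
so $n\notin\gen{m,m+1}$.
\end{proof}

\section{Explicit Constructions}\label{sec:constr}

This section proves the lower bounds on $c_\pm$.

\begin{lem}\label{lem:lowminus}
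We have $c_-\gg4^{-a}$.
\end{lem}

\begin{proof}
Let $N=a+1$. Require that $L\cap[0,N]=\{0\}$, that $R\cap[0,N]=\{0,1\}$, that $L$ contains $i(N+1)$ for $i=1,2,3$, and that $\mathcal T_N$ holds. By \eqref{eq:harris} this has probability $\gg4^{-a}$. It forces $L+bR=\N$, so $g_b=g_{k-b}=0$, whereas $N\notin X_a$.
\end{proof}

Fringes of the shape $(\{0\},\{0,1,q\})$ are taken from \cite{AMMS}. The point of the next lemma is that $q=a+3$ suffices, whatever $k$ is.

\begin{lem}\label{lem:lowone}
We have $\log_4(1/c_+)\le(a+3)(1+3\cdot2^{-a})k+O(1)=ak+O(k)$.
\end{lem}

\begin{proof}
Let $N=(a+3)k$ and $R_0=\{0,1,a+3\}$. Require $L\cap[0,N]=\{0\}$, $R\cap[0,N]=R_0$ and $\mathcal T_N$. Require also that $L$ and $R$ each contain $N+1$ and meet every interval $[z-a,z]\subseteq(N,4N]$. By Harris's inequality and \eqref{eq:harris}, the probability is
\[
\gg4^{-N}(1-2^{-a-1})^{6N}\ge4^{-N(1+3\cdot2^{-a})}.
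\]
Now $X_a$ contains $L+[0,a]$ and $2L$, and $X_{k-a}$ contains $R+[0,a]$ and $2R$. So both contain $(N,\infty)$.

For every $j$ we have $X_j\cap[0,N]=jR_0$. If $0\le i\le a+2$, the integer $i+t(a+3)$ needs exactly $i+t$ summands from $R_0$. Hence $|jR_0|-|(j-1)R_0|=\min\{j+1,a+3\}$, and
\[
|(k-a)R_0|-|(k-b)R_0|=w(a+3)=|bR_0|-|aR_0|+1.
\]
Thus $(L,R)$ is sum-dominant.
\end{proof}

These two lemmas give $0<c_\pm<1$, so Theorem \ref{thm:main} holds when $k$ is bounded. \emph{In the rest of its proof we assume that $k$ exceeds a large absolute constant.}

\begin{lem}\label{lem:lowtwo}
If $a\ge\mu$, then $c_+\gg4^{-E}$.
\end{lem}

\begin{proof}
Put $S=\gen{\mu,\mu+1}$, $F=\mu^2-\mu-1$ and $M=k\mu$. By definition $\beta-a\notin S$. Let
\[
y=M+\beta-F,\qquad v=y-F,\qquad U=v+S=\Z\setminus(y-S),
\]
where the last equality is Sylvester's theorem. As $\mu=O(\sqrt k)$, we have $F+\mu\le M/100$ and $0.9M\le v\le y\le1.5M$. In particular $U\subseteq S$.

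Require $L\setminus U=\{0,\mu\}$ and $R\setminus U=\{0,\mu+1\}$. In each set this prescribes the membership of $|S\cap[0,y)|=y-(F+1)/2=E+1$ positive integers. Require also $\mathcal T_y$, and that both sets contain the points $v+i\lfloor M/2\rfloor\in U$ for $0\le i\le12$. By \eqref{eq:harris} the probability is $\gg4^{-E}$.

Every $X_j$ lies in $S$. We show that $X_a=X_{k-a}=S$ and $X_\beta\ne S$, which makes $(L,R)$ sum-dominant. For $a\le j\le k-a$, Lemma \ref{lem:box} gives
\[
B_j:=(k-j)\{0,\mu\}+j\{0,\mu+1\}=S\cap(M+j-S).
\]
Since $U+S\subseteq U$, we have $B_j\subseteq X_j\subseteq B_j\cup U$. The element $y\in S$ is not in $U$, and it is not in $B_\beta$ because $M+\beta-y=F$. So $y\notin X_\beta$.

Now let $j\in\{a,k-a\}$, so that $\beta-j\notin S$. An element of $S\setminus U$ has the form $y-s$ with $s\in S$. As $\beta-j-s\notin S$, we get
\[
M+j-(y-s)=F-(\beta-j-s)\in S.
\]
Hence $S\setminus U\subseteq B_j$. To cover $U$, set aside one summand of $X_j$ from the fringe that is used $k-a$ times. By Lemma \ref{lem:box} the other $k-1$ summands produce all of $S\cap[0,0.9M]$. Adding the points $v+i\lfloor M/2\rfloor$ covers $U\cap[0,6M]$, and $\mathcal T_y$ covers the rest.
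\end{proof}

\section{Difference-Dominant Sets}\label{sec:diff}

The upper bounds start from a pigeonhole argument familiar from the Frobenius problem (see for example \cite{GS}).

\begin{lem}\label{lem:short}
Let $0\in V\subseteq\N$, $H\ge1$ and $r=\max(V\cap[0,H])$. Write $z\in\gen V$ as a sum of $n$ elements of $V$, with $n$ minimal. Then at most $r+z/H$ terms differ from $r$. If moreover $n\ge2H$ and $z\le nH/4$, then $1\le r\le4z/n$.
\end{lem}

\begin{proof}
No term is zero, and at most $z/H$ terms exceed $r$. If $r\ge1$ and $r$ of the terms were smaller than $r$, then some $p$ of them would sum to $jr$ with $j<p$, contradicting minimality. Under the extra hypotheses, at least $n-H-n/4\ge n/4$ terms therefore equal $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Lemma \ref{lem:lowminus} only the upper bound remains, and we may assume $n:=a+1\ge40$. If $nR\subseteq L+(n-1)R$, then $X_{j+1}\subseteq X_j$ for all $a\le j<k$, so $X_b\subseteq X_a$. If the same holds with $L$ and $R$ interchanged, then also $X_{k-b}\subseteq X_{k-a}$, and $(L,R)$ is not difference-dominant.

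It therefore suffices to bound the probability that some $z\in nR$ lies outside $L+(n-1)R$. By \eqref{eq:tail} we may assume $z\le5n$, at a cost of $O(4^{-n})$. Apply Lemma \ref{lem:short} with $H=n/2$. All but at most $30$ of the $n$ terms of $z$ equal some $r\in[1,20]$. Then $jr\notin L\cup R$ for $2\le j\le n-30$, since otherwise $z\in L+(n-1)R$. For each $r$ this has probability $4^{31-n}$.
\end{proof}

\section{Sum-Dominant Sets}\label{sec:sum}

\subsection{Gains}

Put
\[
m=\min\{a+3,\mu\},\qquad N=10km,\qquad K=120m.
\]
Lemma \ref{lem:tau} gives $K=O(\sqrt b)$. So either $b\ge100K$ or $b=O(1)$.

A \emph{gain} of $(L,R)$ is an element $y\le N$ of $X_{k-a}\setminus X_{k-b}$. Let $r=\max(R\cap[0,k/4])$. We write a gain as
\begin{equation}\label{eq:rep}
y=\lambda+x_1+\dots+x_e+ur,\qquad\lambda\in aL,\quad x_i\in R\setminus\{0,r\},
\end{equation}
with $e+u$ minimal and, subject to this, $u$ maximal. Then $k-b<e+u\le k-a$, and Lemma \ref{lem:short} with $H=k/4$ gives
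\begin{equation}\label{eq:bounds}
1\le r\le80m\le K,\qquad e\le K,\qquad u>k-b-K\ge k/3.
\end{equation}

\begin{lem}\label{lem:exchange}
Suppose $(L,R)$ has a gain. Then $r\notin L$. If $jr\in pL$ with $1\le p<j\le k-b-K$, then $p\ge\tau(w)$. In particular $r'\ge\tau(w)$ for every $\ell\in L\cap(r,k/4]$.
\end{lem}

\begin{proof}
Suppose that $jr\in pL$ with $1\le j\le k-b-K$, and that $tp\le w\le tj$ for an integer $t$. Let $t'\le t$ be least with $t'j\ge e+u-(k-b)$. Then $t'j<e+u-K\le u$. Replacing $t'j$ copies of $r$ in \eqref{eq:rep} by $t'p\le w$ elements of $L$ puts $y$ in $X_{k-b}$, which is false. For the first claim take $j=p=1$ and $t=w$. For the second use Lemma \ref{lem:tau}. For the third note that $\ell'r=r'\ell\in r'L$.
\end{proof}

\subsection{Matching gains with losses}

We define two events, one for each construction of sum-dominant pairs in \S\ref{sec:constr}.
\begin{itemize}
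\item[$\mathcal A$:] $(L,R)$ has a gain, and some $\ell\in L\cap[1,k/4]$ satisfies either $\ell>r$ and $r'\ge\tau(w)$, or $\ell<r$ and $\ell'\ge\tau(D)$.
\item[$\mathcal B$:] $a\le K$, and $L\cup R$ avoids a subset of $[1,N]$ that has at least $(a+3)(k-2a-3)$ elements and is a union of at most $K+1$ arithmetic progressions.
\end{itemize}

\begin{thm}\label{thm:dichotomy}
Let $b\ge100K$. If $(L,R)$ is sum-dominant and $L+R\supseteq(N,\infty)$, then $\mathcal A$ or $\mathcal B$ holds for one of $(L,R)$ and $(R,L)$.
\end{thm}

\begin{proof}
Suppose $\mathcal A$ fails for both orders. Sum-dominance implies $X_{k-a}\not\subseteq X_{k-b}$ or $X_a\not\subseteq X_b$, and by symmetry we assume the former. Both $X_b$ and $X_{k-b}$ contain $L+R$. So every element of $X_{k-a}\setminus X_{k-b}$ is a gain of $(L,R)$, and every element of $X_a\setminus X_b$ is a gain of $(R,L)$.

By Lemma \ref{lem:exchange} and the failure of $\mathcal A$, the number $\ell=\max(L\cap[0,k/4])$ is less than $r$. A gain of $(R,L)$ would likewise give $r<\ell$, so there is none, and $X_a\subseteq X_b$. Sum-dominance now implies
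\begin{equation}\label{eq:count}
|X_{k-a}\setminus X_{k-b}|>|X_b\setminus X_a|.
\end{equation}
Put $\delta=r-\ell$.

\medskip
\noindent\emph{Case 1: $\ell>0$.} Here $\ell'<\tau(D)\le D+1$. We contradict \eqref{eq:count} by showing that $y-D\delta\in X_b\setminus X_a$ for every gain $y$.

\medskip
\noindent\emph{Claim 1: $y-D\delta\notin X_a$.}

Otherwise Lemma \ref{lem:short}, applied to $L$, gives $y-D\delta\in fL+aR+v\ell$ for some $f,v\in\N$ with $f\le K$ and $f+v\le k-a$. By Lemma \ref{lem:tau} there is $t$ with $t\ell'\le D\le tr'$, and so
\[
D\delta=(tr'-D)\ell+(D-t\ell')r\in\gen{\ell,r}.
\]
Moreover
\[
(b-f)\ell+Dr-(v\ell+D\delta)=(k-a-f-v)\ell\in\gen{\ell,r}.
\]
Lemma \ref{lem:box} gives $v\ell+D\delta\in(b-f)L+DR$. Thus $y\in bL+(a+D)R=X_{k-b}$, a contradiction.

\medskip
\noindent\emph{Claim 2: $y-D\delta\in X_b$.}

If $u\ge D$, replace $D$ copies of $r$ in \eqref{eq:rep} by $\ell$. Suppose $u<D$. Then $a<e\le K$, so $D\ge w\ge99K$.

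Divide $x_1,\dots,x_e$ into blocks of at most $q$ terms, each with sum divisible by $q$, and a remainder of fewer than $q$ terms. Call a block \emph{heavy} if its sum exceeds $kr/8$, and \emph{light} otherwise. As $y\le N$, there are at most $K/r$ heavy blocks.

We first show that the total $Z$ of the light blocks is at most $3Kr$. If not, some of them have a total $Z'$ with $3Kr<Z'\le3Kr+kr/8$. By \eqref{eq:bounds}, $ur-Z'$ is a multiple of $q$ that is at least $\ell r$. It therefore equals $i\ell+jr$ with $0\le i<r$ and $0\le j<u-3K$. Substituting $ur=Z'+i\ell+jr$ in \eqref{eq:rep} gives $y\in(a+K)L+(2K+j)R$. This set lies in $X_{k-b}$, since $a+K\le b$ and $2K+j<u<D$. That is a contradiction, so $Z\le 3Kr$.

Write $y=\lambda+\xi+z$, where $z=ur+Z\le(D+3K)r$ is a multiple of $q$, and $\xi$ collects the heavy blocks and the remainder. Then $\xi\in fR$ for some $f\le2Kq/r$, so $f\le2K$ and $fr\le2K\ell$. Write $z=i\ell+jr$ with $0\le i<r$ and $j\ge0$. Since $y\notin X_{k-b}$, we must have $f+j>k-b\ge D$. Hence $z\ge Dr-2K\ell$, and
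\begin{align*}
z-D\delta&\ge(D-2K)\ell\ge\ell r,\\
D\ell+(b-f)r-(z-D\delta)&\ge(b-5K)r\ge\ell r.
\end{align*}
Both left sides are multiples of $q$, so they lie in $\gen{\ell,r}$. By Lemma \ref{lem:box}, $z-D\delta\in DL+(b-f)R$. Thus $y-D\delta\in(a+D)L+bR=X_b$. This proves Claim 2, so Case 1 cannot occur.

\medskip
\noindent\emph{Case 2: $\ell=0$.} We show that $\mathcal B$ holds. The argument is in the spirit of Macaulay's theorem on Hilbert functions, which was applied to sumsets in \cite{EM}.

For $z\in\gen{L\cup R}\cap[0,N]$, let the \emph{level} $\nu(z)$ be the least $j$ with $z\in\gen L+jR$. Non-zero elements of $L$ exceed $k/4$, so $\gen L\cap[0,N]\subseteq bL$. Hence for $j\le k-b$ the set $X_j\cap[0,N]$ consists of the elements of level at most $j$. Every gain thus has level in $(k-b,k-a]$, and every element with level in $(a,b]$ lies in $X_b\setminus X_a$.

A \emph{chain} is a maximal progression $z,z+r,z+2r,\dots$ in $[0,N]$ along which the level rises by one at each step. The chains partition the domain of $\nu$. By \eqref{eq:count}, some chain has more elements with level in $(k-b,k-a]$ than with level in $(a,b]$. Let its levels be $[e_0,n_0]$, so $n_0>k-b$.

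As in \eqref{eq:bounds}, all but at most $K$ of the $n_0$ summands from $R$ in its last element equal $r$. Removing these copies one at a time keeps us in the chain, so $e_0\le K\le b$. Our choice of chain now says that
\[
w-(k-a-n_0)_+>w-(e_0-a-1)_+.
\]
Therefore $e_0\ge a+2$ and $n_0\ge k-e_0+2$. The chain has at least $k-2e_0+3$ elements.

Suppose a chain with $p$ elements starts at $z$, and $\nu(z)=i\ge1$. Write $z=z'+x$ with $x\in R$ and $\nu(z')=i-1$. Adding an element of $R$ raises the level by at most one, so $\nu(z'+jr)=i-1+j$ for $0\le j<p$. Also $z'$ starts its chain, since $\nu(z'-r)=i-2$ would give $\nu(z-r)=i-1$. So a chain with at least $p$ elements starts at level $i-1$.

We obtain chains starting at each of the levels $0,1,\dots,e_0$. Each has at least $k-2e_0+1$ elements of level at least $2$, and such elements lie outside $L\cup R$. Since $a+2\le e_0\le K=O(\sqrt k)$, we have $(e_0+1)(k-2e_0+1)\ge(a+3)(k-2a-3)$. Thus $\mathcal B$ holds.
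\end{proof}

\subsection{The cost of a gain}

\begin{lem}\label{lem:probA}
If $b\ge100K$, then $\PP(\mathcal A)\ll4^{-E}$.
\end{lem}

\begin{proof}
Fix values of $\ell$ and $r\le K$ allowed in $\mathcal A$. Put $x=\min\{\ell',r'\}\ge2$, $\Delta=|\ell'-r'|\ge1$, $S=\gen{\ell',r'}$ and $F=\ell'r'-\ell'-r'$. Write $B(s,d)=s\{0,\ell'\}+d\{0,r'\}$ and $\gamma(v)=|[0,v)\setminus S|$, and let
\[
\Phi=b\ell'+(k-b)r'-\tfrac32(F+1).
\]

Expand $\lambda$ in \eqref{eq:rep} into elements of $L$, and repeatedly collect subsums divisible by $q$. This gives $y=\xi+qz$, where $\xi$ is a sum of at most $q-1$ elements of $L\cup R$, and $F<ur'\le z\le N$. Put $s=b-q+1$, $d=k-b-q+1$ and $t=s\ell'+dr'$. Since $y\notin X_{k-b}$, we have $z\notin B(s,d)$. By Lemma \ref{lem:box} and Sylvester's theorem,
\[
j:=z-t+F\in S.
\]
Again because $y\notin X_{k-b}$,
\begin{equation}\label{eq:avoid}
L\cap q\cdot\big(z-B(s-1,d)\big)=\emptyset,\qquad R\cap q\cdot\big(z-B(s,d-1)\big)=\emptyset.
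\end{equation}

By Lemma \ref{lem:box}, an integer $v\in[0,z)$ lies outside $B(s-1,d)$ only if $v\notin S$ or $j+\ell'-(z-v)\in S$. There are $(F+1)/2$ values of the first kind and at most $j+\ell'-\gamma(j+\ell')$ of the second. The same count applies to $B(s,d-1)$, with $r'$ in place of $\ell'$. Also
\[
z-j-(F+1)/2=\Phi+1-(q-1)(\ell'+r').
\]
So for each $z$, \eqref{eq:avoid} imposes at least
\[
2\Phi-(2q-1)(\ell'+r')+2\gamma(j+x)
\]
exclusions of positive integers from $L$ or from $R$. These are independent, and each has probability $1/2$. In addition, $R$ avoids $(r,k/4]$.

Suppose $q\ge2$. Then $(r,k/4]$ contains at least $k/9$ non-multiples of $q$, and these are new exclusions. Also $\ell+r\le2r+q\Delta\le3K+K(\Delta-1)$. For fixed $(\ell',r')$, summing over $z$ and $2\le q\le K$ gives probability at most
\[
NK\,2^{-k/9}\,4^{3K}\,4^{-\Phi+K(\Delta-1)}\le4^{-\Phi+K(\Delta-1)}.
\]

Suppose $q=1$. The integers excluded from $R$ in \eqref{eq:avoid} are at least $j-F+r$, so $(r,k/4]$ supplies at least $\min\{(j-F-1)_+,k/5\}$ new exclusions. The sum of $2^{-\min\{(j-F-1)_+,k/5\}}$ over the at most $N$ values of $j$ is $O(F)$. We have $\gamma(x)=x-1$. If $0\neq j\in S$, then $j\ge x$ and $\gamma(j+x)\ge\gamma(2x)\ge2x-3$. Summing over $j$ gives probability
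\[
\ll4^{-\Phi}\,2^{2x+\Delta}\big(4^{-x}+16^{-x}x(x+\Delta)\big)\ll4^{-\Phi+\Delta}\ll4^{-\Phi+K(\Delta-1)}.
\]

It remains to sum over $(\ell',r')$. Let $\theta=b$ if $\ell>r$ and $\theta=k-b$ if $\ell<r$. The definition of $\mathcal A$ gives $\tau(\theta-a)\le x\le K$. With $\phi_\theta(x)=kx+\theta-3\binom x2$ we have
\[
\Phi=\phi_\theta(x)+(\Delta-1)\big(\theta-\tfrac32(x-1)\big)\ge\phi_\theta(x)+2K(\Delta-1),
\]
and $\phi_\theta(x+1)-\phi_\theta(x)=k-3x\ge1$. So the sums over $\Delta$ and $x$ are bounded by geometric series, and it suffices to check that $\phi_\theta(x)\ge E$ in this range. If $x=\mu$, then $\tau(\theta-a)=\mu$, so $\theta\ge\beta$ and $\phi_\theta(x)\ge E$. If $x>\mu$, then
\[
\phi_\theta(x)\ge E+\theta-\beta+k-3\mu\ge E+2b-3K\ge E.\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
We have $\mu^2=O(k)$, so $E=k\mu+O(k)$. Lemmas \ref{lem:lowone} and \ref{lem:lowtwo} therefore give all the lower bounds on $c_+$.

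Let $b\ge100K$. There are at most $N^{3(K+1)}=4^{o(k)}$ unions of progressions as in $\mathcal B$. By \eqref{eq:tail}, Theorem \ref{thm:dichotomy} and Lemma \ref{lem:probA},
\begin{equation}\label{eq:final}
c_+\ll4^{-2km}+4^{-E}+4^{-(a+3)(k-2a-3)+o(k)},
\end{equation}
where the last term is present only if $a\le K=O(\sqrt k)$. This gives
\[
\log_4(1/c_+)\ge k\min\{a,\mu\}-O(k),
\]
an inequality that is trivial when $b=O(1)$. For the second statement in (2) we also need $\log(1/c_+)\gg k$. An element of $X_{k-a}\setminus X_{k-b}$ or of $X_a\setminus X_b$ exceeds $k/2$ and lies outside $L+R$. So $c_+\le4^{1-k/10}$ by \eqref{eq:tail}, and (2) follows.

For (3) let $a\ge\mu$. Then $m=\mu$ and $E\le2km$. If $a\le K$, then
\[
(a+3)(k-2a-3)\ge(\mu+3)(k-2\mu-3)\ge E+2k-\tfrac12\mu^2-O(\mu)\ge E+k,
\]
because $\mu^2\le(1+o(1))k/2$. So \eqref{eq:final} gives $c_+\ll4^{-E}$ when $b\ge100K$. The remaining case is proved in Appendix \ref{sec:app}.
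\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We always have $\min\{a,\mu\}\le\sqrt{k/2}+O(k^{1/3})$, and this is attained for $a=\lceil\sqrt k\rceil$ and $b=\lfloor k/2\rfloor$. This gives (1). In (2) we have $\mu=2$ and $\beta=a+1$. The upper bound in (3) is the case $(k,a,b)=(2h,0,h)$ of the theorem. For the lower bound, take the event of Lemma \ref{lem:lowone} with $a=0$ and $N=6h$. The proof of that lemma shows that it gives sum-dominance for all the triples $(2i,0,i)$ with $1\le i\le h$ at once. Now apply Lemma \ref{lem:limit}.
\end{proof}

\appendix

\section{Boundedly Many Differences}\label{sec:app}

We prove that $c_+\ll4^{-E}$ when $a\ge\mu$ and $b<100K$. Now $b,K=O(1)$ and $N=O(k)$. As $k$ is large, $\mu=\tau(w)\le w+1$. Hence
\[
E=\mu k+O(1),\qquad b\ge\mu+w\ge\max\{\mu+1,\,2\mu-1\}.
\]

Call $(L,R)$ \emph{sparse} if $L$ and $R$ each avoid a union of $O(1)$ progressions in $[1,N]$, and the sizes of the two unions add up to at least $(2\mu+\varepsilon)k$. Here $\varepsilon>0$ is a sufficiently small absolute constant. Sparse pairs have probability at most $k^{O(1)}2^{-(2\mu+\varepsilon)k}\ll4^{-E}$, so we may discard them.

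Every gain $y$ satisfies $y\ge kr-O(1)$. For $\sigma\in(b-1)L$, the set $L\cup R$ avoids
\[
Q(\sigma)=\{y-\sigma-jr:0\le j<k-b\},
\]
since $y\notin X_{k-b}$. It also avoids the progressions
\[
W_i=\{x_1+\dots+x_i+jr:b\le j\le u\},\qquad0\le i\le e.
\]
Indeed, an element of $R$ there would shorten \eqref{eq:rep}, and an element of $L$ there would put $y$ in $X_{k-b}$. The $W_i$ are disjoint. Otherwise some $p\ge1$ of the $x_i$ would sum to $jr$ with $j\le u$, and substituting one side for the other would decrease $e+u$ (if $j\ne p$) or increase $u$ (if $j=p$).

Put $H=k/(32b)$.

\medskip
\noindent\emph{Step 1: The probability that there is a gain and an $\ell\in L\cap(r,H]$ is $O(4^{-E})$.}

By Lemma \ref{lem:exchange}, $r'\ge\mu$. The sets $Q(i\ell)$ with $0\le i<\min\{r',\mu+1\}$ lie in distinct classes modulo $r$. Each has at least $k-\ell-O(1)$ positive elements, and $(\mu+1)\ell\le k/32$. So $(L,R)$ is sparse if $r'>\mu$. It is also sparse if $q\ge2$: all these sets lie in one class modulo $q$, and $R$ avoids at least $k/8-O(1)$ integers of $(r,k/4]$ outside that class.

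There remains the case $q=1$, $r=\mu$. Here $y>\ell r$, so Lemma \ref{lem:box} and Sylvester's theorem give
\[
y\ge b\ell+(k-b)r-(r-1)\ell\ge\mu\ell+(k-b)r.
\]
Write $y=\mu\ell+(k-b)r+j$ with $j\ge0$. The sets $Q(i\ell)$ with $i<\mu$ consist of $\mu(k-b)$ integers, all at least $r+\ell+j$. So $R$ avoids a further $\min\{\ell+j,k/4\}-O(1)$ integers in $(r,k/4]$. The total probability is
\[
\ll4^{-\mu k}\sum_{0\le\ell,j\le N}2^{-\min\{\ell+j,\,k/4\}}\ll4^{-E}.
\]

\medskip
\noindent\emph{Step 2: All other sum-dominant pairs with $L+R\supseteq(N,\infty)$ are sparse.}

Together with \eqref{eq:tail}, this will finish the proof. Assume that the event of Step 1 fails for both $(L,R)$ and $(R,L)$, and by symmetry that $(L,R)$ has a gain. Let $L_0=L\cap[0,H]$ and $\ell=\max L_0$. Then $\ell<r$.

If $(R,L)$ had a gain, then \eqref{eq:bounds} would give $\max(L\cap[0,k/4])=\ell$, and $r\in R\cap(\ell,H]$ would put $(R,L)$ in the event of Step 1. So $X_a\subseteq X_b$, and \eqref{eq:count} holds. With $\delta=r-\ell$, some gain $y$ therefore has $y-D\delta\notin X_b\setminus X_a$.

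If $y-D\delta\notin X_b$, then $u<D$, so $e>a\ge\mu$ and the sets $W_i$ show that $(L,R)$ is sparse. We may thus assume $y-D\delta\in X_a$, say
\[
y-D\delta\in z_1+\dots+z_{k-a}+aR,\qquad z_i\in L,
\]
where $z_1,\dots,z_f$ exceed $H$ and the other terms lie in $L_0$. Put $q_0=\gcd(L_0\cup\{r\})$ and $P=r/q_0$. The set $iL_0$ meets at least $\min\{i+1,P\}$ classes modulo $r$. If $P>\mu$, the sets $Q(\sigma)$ with $\sigma\in\mu L_0$ show that $(L,R)$ is sparse. So assume $P\le\mu$.

Suppose that $s:=b-f\ge P-1$, and put $Z=D\delta+\sum_{i>f}z_i$. Collecting subsums divisible by $r$ gives
\[
s\ell+Dr-Z=\sum_{i>f}(\ell-z_i)=\sum_{i\in I}(\ell-z_i)+jr
\]
with $|I|\le P-1$ and $j\ge0$. Hence $Z=\sum_{i\in I}z_i+(s-|I|)\ell+(D-j)r$, and $j\le D$ because $Z\ge D>s\ell$. So $Z\in sL+DR$ and $y\in X_{k-b}$, a contradiction. It follows that $f>h:=\mu-P+1\ge1$.

For $0\le i\le h$ put $y_i=y-z_1-\dots-z_i$, so that $y_i\ge D\delta\ge Dq_0$. With $C=(2b+K)r$, let
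\[
J_i=\{v\equiv y_i\ (\mathrm{mod}\ q_0):\ y_i-kr+C\le v\le y_i-C\}.
\]
The sets $Q(z_1+\dots+z_i+\sigma)$ with $\sigma\in(P-1)L_0$ cover $J_i$, and $i+P-1\le b-1$. So $L\cup R$ avoids $J_i$, and in particular $0\notin J_i$. The set $J_0$ has $Pk-O(1)$ positive elements, and every $J_i$ has at least $k-O(1)$.

If $0<i'-i<h$, then $J_i$ and $J_{i'}$ are disjoint. Otherwise $z_{i+1}+\dots+z_{i'}$ is a multiple of $q_0$ in $(H,kr-2C]$. Adding a suitable element of $(P-1)L_0$ gives $jr\in(\mu-1)L$ with $\mu\le j\le k-b-K$, contrary to Lemma \ref{lem:exchange}. Thus $J_0,\dots,J_{h-1}$ account for $\mu k-O(1)$ positive integers outside $L\cup R$, and $J_h$ is disjoint from $J_1,\dots,J_{h-1}$. We need $\gg k$ more such integers.

If $y_h\not\equiv y_0\pmod{q_0}$, or if all elements of $J_h$ are positive, then $J_h\setminus J_0$ supplies them, because $y_0-y_h>H$.

Otherwise $J_h$ has elements of both signs but omits $0$, so $q_0$ divides neither $y_h$ nor $y_0$. Also $P\ge2$, since $P=1$ would give $y_h\ge Dr$ and make $J_h$ positive. If $q_0\mid y_i$ for some $0<i<h$, then all of $J_i$ is positive, and it has at least $2k-O(1)$ elements where we counted only $k-O(1)$. If there is no such $i$, then $W_0$ is disjoint from $J_0,\dots,J_{h-1}$. In every case $(L,R)$ is sparse. This completes the proof of Theorem \ref{thm:main}. \hfill$\Box$

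\begin{thebibliography}{AMMS}

\bibitem[AMMS]{AMMS} M. Asada, S. Manski, S. J. Miller and H. Suh, \emph{Fringe pairs in generalized MSTD sets}, Int. J. Number Theory \textbf{13} (2017); arXiv:1509.01657.

\bibitem[EM]{EM} S. Eliahou and E. Mazumdar, \emph{Iterated sumsets and Hilbert functions}, J. Algebra \textbf{593} (2022).

\bibitem[GS]{GS} A. Granville and G. Shakan, \emph{The Frobenius postage stamp problem, and beyond}, Acta Math. Hungar. \textbf{161} (2020), 700--718.

\bibitem[HKN]{HKN} S.-P. Han, C. Kirfel and M. B. Nathanson, \emph{Linear forms in finite sets of integers}, Ramanujan J. \textbf{2} (1998).

\bibitem[Ha]{Ha} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem[ILMZ]{ILMZ} G. Iyer, O. Lazarev, S. J. Miller and L. Zhang, \emph{Generalized more sums than differences sets}, J. Number Theory \textbf{132} (2012); arXiv:1108.4500.

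\bibitem[KM]{KM} E. Kim and S. J. Miller, \emph{Constructions of generalized MSTD sets in higher dimensions}, arXiv:2009.02758.

\bibitem[Kr]{Kr} N. Kravitz, \emph{Inequalities among higher-order difference sets, or, remarks on a construction of Ruzsa}, arXiv:2606.27087.

\bibitem[MO]{MO} G. Martin and K. O'Bryant, \emph{Many sets have more sums than differences}, in Additive Combinatorics, CRM Proc. Lecture Notes \textbf{43}, Amer. Math. Soc., 2007; arXiv:math/0608131.

\bibitem[Pe]{Pe} L. Pebody, \emph{The dilate rollercoaster}, arXiv:2611.00217.

\bibitem[Zh]{Zh} Y. Zhao, \emph{Sets characterized by missing sums and differences}, J. Number Theory \textbf{131} (2011); arXiv:0911.2292.

\end{thebibliography}

\end{document}
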